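\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\tOC}{\widetilde{\mathcal{OC}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Pre-CY algebras and operations without outputs]{Pre-Calabi-Yau algebras and operations without outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

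\begin{document}

\begin{abstract}
Kontsevich, Takeda and Vlassopoulos showed that chains on moduli spaces of surfaces act on the Hochschild complex of a pre-Calabi-Yau category, provided that each surface has an input and an output. For compact categories we remove the condition on outputs. The new operations are parametrized by surfaces with a nonzero class in $H_1$, so every surface other than the disc contributes. The fiber classes of this sphere bundle act through the Calabi-Yau double. On Hochschild homology, the ordinary moduli spaces act whenever there is an input and at least one other boundary circle. For a single boundary circle there is an obstruction, which we compute in genus one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A surface acts on the Hochschild complex $C_*(\cA)$ of a compact Calabi-Yau category as soon as it has an input. Let $\cM_{g,\vec m,\vec n}$ be the moduli space of genus $g$ surfaces with $m$ incoming and $n$ outgoing parametrized circles. Its chains give operations $C_*(\cA)^{\otimes m}\to C_*(\cA)^{\otimes n}$ for $m\ge1$ and $n\ge0$ \cite{Cos07,KS09,WW16}. The operations with $n=0$ are the correlators of the theory: they turn Hochschild classes into cohomology classes on moduli space.

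A pre-Calabi-Yau structure is a much weaker datum. Manifolds with boundary carry one, and so do varieties with an anticanonical section. By the main theorem of Kontsevich, Takeda and Vlassopoulos \cite[Thm.~1]{KTV}, a pre-CY structure of dimension $d$ gives an action of an open-closed dg \textsc{prop} $Q^d$ of acyclic ribbon quivers. This \textsc{prop} computes the homology of moduli spaces with coefficients in a power $\cL^d$ of the determinant line, but only in the range $m\ge1$, $n\ge1$. It contains no correlators.

In this paper we construct the correlators of every \emph{compact} pre-CY category, that is, one whose morphism complexes have finite-dimensional cohomology. No nondegeneracy is assumed. The spaces of operations have to be modified. For a connected open-closed surface $\Sigma$ with at least one input, let $\cM_\Sigma$ be its moduli space and put
\[
\cS_\Sigma=\begin{cases}
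\cM_\Sigma & \text{if $\Sigma$ has an output,}\\
\{(C,v)\mid C\in\cM_\Sigma,\ 0\ne v\in H_1(C;\RR)\} & \text{if it has none.}
\end{cases}
\]
In the second case $\cS_\Sigma$ is, up to homotopy, a sphere bundle over $\cM_\Sigma$. It is empty only for discs. When surfaces are glued, the classes $v$ on the pieces are added if the result has no output, and are forgotten otherwise.

\begin{theorem}\label{thm:main}
For every $d$ there is an open-closed dg \textsc{prop} $W^d=\bigoplus_\Sigma W^d_\Sigma$ containing $Q^d$, where $\Sigma$ runs over the surfaces with an input in each component, with the following properties.
\begin{enumerate}
\item For a compact pre-CY category $\cA$ of dimension $d$, the action of $Q^d$ extends to $W^d$. In particular there are operations
\[ W^d(m,n)\otimes C_*(\cA)^{\otimes m}\to C_*(\cA)^{\otimes n},\qquad m\ge1,\ n\ge0. \]
\item For connected $\Sigma$ there are isomorphisms $H_*(W^d_\Sigma)\cong H_*(\cS_\Sigma;\cL^d)$, under which composition corresponds to gluing. If $\Sigma$ has an output, then $Q^d_\Sigma\subset W^d_\Sigma$ is a quasi-isomorphism.
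\item If $\Sigma$ is connected, has no output and is not a disc, there is an exact sequence
\[ 0\to H_*(\cM_\Sigma;\cL^{d-1})\xrightarrow{\ \iota\ }H_*(W^d_\Sigma)\xrightarrow{\ \eps\ }H_*(\cM_\Sigma;\cL^d)\to0. \]
The first term acts by the correlators of the double of $\cA$, which is Calabi-Yau of dimension $d-1$.
\end{enumerate}
\end{theorem}

The extension in (1) is strict when the morphism spaces are finite-dimensional. In general we first pass to a minimal model, which changes the action of $Q^d$ only by a homotopy (Lemma \ref{lem:transfer}). By (3), every homology class of the moduli space gives a correlator, and the ambiguity is exactly the theory of the double.

We obtain $W^d$ by allowing oriented cycles in ribbon quivers, and evaluate the cycles as traces. The quivers lying over a fixed undirected graph are the cells of a space of flows on that graph. This space is contractible if there is an output, and is a sphere otherwise. The oriented cycles of a quiver span a convex cone in $H_1(\Sigma;\RR)$, and these cones identify the sphere, compatibly with mapping classes and gluing.

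\subsection{The ordinary moduli spaces}
One would like to dispense with the sphere bundle. On homology this is possible whenever there are at least two boundary circles.

\begin{theorem}\label{thm:homology}
Let $\cA$ be a compact pre-CY category of dimension $d$.
\begin{enumerate}
\item The operations of \cite{KTV} extend canonically to operations
\[ H_*(\cM_{g,\vec m,\vec n};\cL^d)\otimes HH_*(\cA)^{\otimes m}\to HH_*(\cA)^{\otimes n} \]
for all $g\ge0$, $m\ge1$ and $m+n\ge2$. They respect every gluing whose pieces and result lie in this range.
\item Let $\eta$ be the pairing given by the annulus with two inputs. Suppose that $HH_*(\cA)$ is finite-dimensional, as happens when $\cA$ is also smooth. Then the quotient of $HH_*(\cA)$ by the radical of $\eta$ carries such operations for all $m,n\ge0$ with $m+n\ge2$.
\end{enumerate}
\end{theorem}

The next result shows that the remaining restrictions are needed. Write $\Delta$ for the coproduct and $B$ for Connes' operator. Let $\tau:HH_*(\cA)\to\kk$ be the correlator of the double at a point of $\cM_{1,\vec1,\vec0}$.

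\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item For every compact pre-CY category,
\begin{equation}\label{eq:anomaly}
12\,\eta\circ(B\otimes1)\circ\Delta-(-1)^d\,\eta\circ\Delta\circ B=\pm\tau.
\end{equation}
The class defining the left side is zero in the homology of moduli space, but not in $H_*(W^d)$. The surjections $\eps$ have no system of sections compatible with gluing.
\item If $\Sigma$ has no outputs, every nonzero class in $H_*(W^d_\Sigma)$ acts nontrivially on some pre-CY algebra that is free of finite rank over a commutative dg algebra.
\item In general the action does not extend to the disc with one input. Without compactness it need not extend even to the annulus with two inputs.
\end{enumerate}
\end{theorem}

With right side zero, \eqref{eq:anomaly} is the familiar $1/12$ relation of topological conformal field theory \cite{Get94,LS07}.

\subsection{Relation to existing literature}
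Ribbon quivers, their signs and their action come from \cite{KTV}, and in the finite-dimensional case go back to Tradler and Zeinalian \cite{TZ07}. We check the \textsc{prop} axioms by the method of Wahl and Westerland \cite{WW16,Wah16}, and we rely on Egas Santander's theorem that black-and-white graphs model gluing \cite{Ega15}. For surfaces with outputs, our argument recovers the homology computation of \cite{KTV} from that theorem, by means of a quasi-isomorphism of dg \textsc{prop}s.

Since \cite{KTV}, Merkulov has constructed a related action on the dual cyclic Hochschild complex \cite{Mer25a}, computed the cohomology of complexes of acyclic ribbon quivers \cite{Mer25b}, and studied deformations of pre-CY properads \cite{Mer26}. Barkan, Steinebrunner and Zhang \cite{BSZ25} have lifted the Calabi-Yau case to the level of spaces. The only correlators of a general compact pre-CY category that we know of in earlier work are the Mukai pairing \cite{Shk13} and those restricted from the double.

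Several ingredients have precedents. Wheeled \textsc{prop}s are studied in \cite{MMS09}. The map $\iota$ is a ribbon version of Willwacher's sum over the directions of edges \cite[App.~K]{Wil15}. For graphs without ribbon structure, the effect of conditions on sinks and cycles is computed in \cite{Fro22,Mer23}, where two copies of graph cohomology also appear.

\subsection{Remaining questions}
We do not treat operations without inputs for categories that are smooth but not compact. Theorem \ref{thm:homology} is a statement about homology only. Theorem \ref{thm:sharp} rules out a universal extension by quivers to all ordinary moduli spaces, and shows that $\tau\ne0$ in families. We do not know whether $\tau$ can be nonzero for an individual compact category over a field.

\section{Background material}
The ground field $\kk$ has characteristic zero. Algebras are graded cohomologically, and homological degree is the negative of cohomological degree. We write everything for algebras. For a category, one labels the regions of each graph by objects as in \cite[\S6.4]{KTV}, and asks mapping classes to preserve the labels of free boundary circles. The proofs are unchanged. Graphs naturally give operations on $A[1]$ and $C_*(A)[1]$, and we always shift these back to $A$ and $C_*(A)$.

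\subsection{Pre-CY structures}\label{sec:precy}
A pre-CY structure of dimension $d$ on $A$ consists of cyclically symmetric maps
\[ m_{(k)}^{n_1,\dots,n_k}:A[1]^{\otimes n_1}\otimes\dots\otimes A[1]^{\otimes n_k}\to A[1]^{\otimes k},\qquad k\ge1,\ n_i\ge0, \]
of degree $(d-3)(k-1)+1$, solving the necklace Maurer-Cartan equation. Here $\mu=m_{(1)}$ is an $A_\infty$-structure with $\mu^0=0$.

We draw each of these maps, except the differential $\mu^1$, as a \emph{black vertex}. This is a vertex of a directed ribbon graph which has at least one outgoing edge, and is either at least trivalent or a bivalent source. Give the vertex degree $4-d$ and each edge leaving it degree $d-3$. An \emph{orientation} of a graph is an ordering of these symbols, modulo the Koszul rule. Cyclic symmetry says that an oriented black vertex $v$ has a well-defined value. The Maurer-Cartan equation says that the commutator of this value with $\mu^1$ is the value of
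\begin{equation}\label{eq:sep}
\del v=\sum(u,e,u').
\end{equation}
The sum is over all \emph{separations} of $v$ into two black vertices joined by an edge $e:u\to u'$, and $\del$ acts as an odd derivation \cite[\S6.1]{KTV}. The signs in the Maurer-Cartan equation do not depend on the numbers $n_i$. So a vertex $\mu^n$ is split off with the same sign as $\mu^1$.

Let $A^+$ be obtained by adjoining a strict unit \cite[\S3.2.1]{KTV}. We draw the unit as a univalent source of degree $-1$. The \emph{unit rules} say that a vertex $\mu^2$ receiving a unit is erased, and that any other black vertex receiving a unit gives zero. We take for $C_*(A)$ the normalized Hochschild complex of $A^+$, without the summand spanned by the length zero chain $1$. It computes $HH_*(A)$ when $A$ is homologically unital.

If $A$ is finite-dimensional, its \emph{double}
\[ D=A^+\oplus(A^+)^\vee[1-d] \]
is a cyclic $A_\infty$-algebra of dimension $d-1$ containing $A^+$ \cite[\S3.3.1]{KTV}. The component of its cyclic tensor $\langle\mu_D(-,\dots,-),-\rangle$ with $k$ arguments in the dual summand is $m_{(k)}$. For $k=0$ this component is zero.

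\subsection{Minimal models}
\begin{lemma}\label{lem:transfer}
For any pre-CY algebra $(A,m)$ there is a $\kk[t,dt]$-linear pre-CY structure on $A\otimes\kk[t,dt]$ whose value at $t=0$ is $m$, and whose value at $t=1$ has a strict quasi-isomorphism to a pre-CY structure on $H^*(A)$.
\end{lemma}
\begin{proof}
We use homotopy transfer \cite{LV22,Bou23}. Suppose given chain maps $f:A'\to A$ and $g:A\to A'$, and a homotopy $h$ from $fg$ to $1$. Sum over the directed trees of black vertices, with $f$ on inputs, $g$ on outputs and $\pm h$ on internal edges. Each sum is finite, because two sources cannot be adjacent. In its differential, the separations cancel the terms where some $h$ is replaced by $1$. The terms where $h$ is replaced by $fg$ give \eqref{eq:sep}. So we get a pre-CY structure on $A'$.

Choose a contraction $(i,p,h)$ of $A$ onto $H^*(A)$. Apply the construction over $\kk[t,dt]$, with $g=1$, homotopy $th$, and $f=1-[\mu^1+d_{\kk[t,dt]},th]$. At $t=0$ we recover $m$. At $t=1$ we have $f=ip$, so $p$ is a strict morphism to the structure transferred along $(i,p,h)$.
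\end{proof}

The action of $Q^d$ commutes with strict morphisms and with base change. Both evaluations, as well as $p$, induce quasi-isomorphisms of Hochschild complexes, as one sees by filtering by length. Thus the actions on $C_*(A)$ and $C_*(H^*(A))$ are homotopic, and agree on homology. From now on we assume that compact algebras are finite-dimensional.

\subsection{Black-and-white graphs}
A \emph{surface} is compact and oriented, with labeled incoming and outgoing circles and intervals in its boundary, and with an input in every component. Its moduli space is a classifying space for the mapping class group $\Mod(\Sigma)$, which fixes the inputs and outputs pointwise. The determinant line is $\cL=\det H_*(\Sigma,\del_{\mathrm{out}}\Sigma)$, placed in homological degree $\chi(\Sigma,\del_{\mathrm{out}}\Sigma)$.

A \emph{black-and-white graph} \cite[\S2]{WW16} is an undirected ribbon graph whose black vertices are at least trivalent. It has a labeled leaf for each input and each open output, and a white vertex for each closed output. A closed input is the only labeled leaf on its boundary cycle. Each white vertex has a start half-edge, which may be an unlabeled leaf representing a unit. The degree is
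\[ \deg\Gamma=\sum_{v\text{ black}}(|v|-3)+\sum_{v\text{ white}}(|v|-1). \]
Thickening $\Gamma$ and removing a disc at each white vertex gives a surface. A \emph{marking} is an isotopy class of identifications of this surface with $\Sigma$. Let $\tOC_\Sigma$ be the complex of marked graphs, whose differential splits vertices. Graphs with an input in each component have no automorphisms, so this is a complex of free $\kk[\Mod(\Sigma)]$-modules.

\begin{theorem}[\cite{Cos07,KS09,WW16,Ega15}]\label{thm:OC}
The complex $\tOC_\Sigma$ is a resolution of the trivial module $\kk$, and any graph of degree zero generates its homology. The complexes $\OC^d_\Sigma=\tOC_\Sigma\otimes_{\Mod(\Sigma)}\cL^d$ form a dg \textsc{prop} whose composition induces gluing on homology. It acts on every strictly unital cyclic $A_\infty$-algebra of dimension $d$, together with its normalized Hochschild complex.
\end{theorem}

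The topological assertions are \cite[Thms.~A, B, D]{Ega15}. They are stated there for unmarked graphs. The proof obtains the graph complex from a cell-like filtration of a space whose cover by marked graphs is contractible, which gives the form above. In the action, a vertex carries the cyclic tensor, of degree $3-d$, and an edge carries the copairing, of degree $d-2$. Reversing an edge gives the sign $(-1)^{d+1}$.

We also use a theorem of Sullivan \cite{Sul75}: a flat vector bundle with holonomy in $SL_r(\ZZ)$, $r\ge1$, has rationally trivial Euler class. Passing to the orientation double cover and applying the Gysin sequence gives the following form of it.

\begin{theorem}[\cite{Sul75}]\label{thm:Sullivan}
For a flat bundle with holonomy in $GL_r(\ZZ)$, $r\ge1$, the projection from the sphere bundle to the base is surjective on homology with coefficients in any local system of $\kk$-vector spaces.
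\end{theorem}

\section{The PROP of ribbon quivers with cycles}

\subsection{Generators and differential}
\begin{definition}
A \emph{quiver} is a directed ribbon graph with the following vertices:
\begin{itemize}
\item black vertices, as in Section \ref{sec:precy};
\item labeled open and closed inputs, which are univalent sources;
\item labeled open outputs, which are univalent sinks;
\item labeled white vertices, which are sinks with a start half-edge;
\item units, each attached to the start half-edge of a white vertex.
\end{itemize}
Every component has an input. The boundary cycle of a closed input contains no other input and no open output. Oriented cycles are allowed.
\end{definition}

Let $W^d$ be spanned by oriented quivers. At a black vertex, the differential $\del$ is given by \eqref{eq:sep}. At a white vertex it is the Hochschild differential, which gathers two or more cyclically consecutive edges into a vertex $\mu$. We then apply the unit rules. If all inputs are regarded as open, this is the normalized Hochschild complex, in the sense of \cite{WW16}, of the wheeled \textsc{prop} of strictly unital pre-CY algebras. In particular $\del^2=0$. For finite-dimensional $A$, contracting tensors along all edges is a chain map. This requires no ordering of the vertices compatible with the edges.

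Forgetting the directions and the bivalent black vertices turns a quiver into a black-and-white graph. The differential preserves its surface, so $W^d=\bigoplus_\Sigma W^d_\Sigma$.

\subsection{Composition and action}
The composite $G_2\circ G_1$ is defined as in \cite[\S6.2]{KTV}. Join each open output of $G_1$ to the corresponding input of $G_2$. Delete each white vertex of $G_1$ and join its start edge to the corresponding closed input. Attach its other edges to the corners of that input's boundary cycle, summing over all order-preserving ways to do so. Finally, concatenate the orientations and apply the unit rules. A unit arriving at a white vertex away from the start gives zero. Every component still has an input, so no circle without vertices can appear.

To evaluate $G$ on a Hochschild chain $a_0\otimes\dots\otimes a_p$, put $a_0$ on the closed input. Attach $a_1,\dots,a_p$ to its boundary cycle as incoming \emph{hairs}, in all order-preserving ways. Doing this at all closed inputs and for all lengths gives a collection $\Phi(G)$ of sums of quivers with open inputs. Putting a unit on a hair gives zero. So $\Phi(G)$ is a \emph{formal operation} on normalized Hochschild complexes in the sense of \cite{Wah16}. Formal operations are composed by feeding the edges at a white vertex into the inputs $a_0,\dots,a_p$, and they form a dg \textsc{prop}.

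\begin{proposition}\label{prop:action}
The complexes $W^d$ form a dg \textsc{prop}, which acts through $\Phi$ on the pair $(C_*(A),A)$ for every finite-dimensional pre-CY algebra $A$ of dimension $d$. The acyclic quivers span the sub-\textsc{prop} $Q^d$ of \cite{KTV}, with the action defined there.
\end{proposition}
\begin{proof}
We prove two identities between sums of quivers:
\begin{equation}\label{eq:formal}
\del\Phi(G)=\Phi(\del G)+(-1)^{|G|}\Phi(G)\circ b,\qquad \Phi(G_2)\circ\Phi(G_1)=\Phi(G_2\circ G_1).
\end{equation}
Here $b$ is the Hochschild differential on the inputs, without its $\mu^1$ terms.

For the first, take a separation in a hairy copy of $G$ and erase the hairs. There are three cases.
\begin{enumerate}
\item What remains is a separation in $G$. These terms make up $\Phi(\del G)$.
\item One new vertex carried only hairs and the new edge. It is then $\mu$ applied to consecutive hairs. These are the terms of $\Phi(G)\circ b$ in which $a_0$ is not multiplied.
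\item One new vertex is left with one incoming and one outgoing edge. It is then a hairy vertex $\mu$ placed on an edge of $G$. If both ends of that edge are black or white, each end produces this quiver once, and the two terms cancel. If the edge comes from a unit, the terms $\mu^2(1,a)$ and $\mu^2(a,1)$ cancel. If it comes from a closed input, we get the remaining terms of $\Phi(G)\circ b$. The edges at open inputs and outputs meet no hairs.
\end{enumerate}
In (2) and (3), the vertex $\mu$ has the sign that $\mu^1$ would have in the same position. The asserted signs are therefore those of the Leibniz rule for $\mu^1$.

On the left side of the second identity, we first attach hairs to $G_1$. We then distribute the edges and hairs at its white vertices over the corners of $G_2$. On the right side we distribute the edges first and the hairs afterwards. The resulting configurations are the same. They remain so after the unit rules, since a black vertex receiving both a unit and a hair gives zero. The same remark applies to the unit rules in case (1).

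The hairless term of $\Phi(G)$ is $G$, so $\Phi$ is injective. By \eqref{eq:formal}, it identifies $W^d$ with a dg sub-\textsc{prop} of the formal operations. Hence $W^d$ acts on $A^+$ and on its normalized Hochschild complex.

We check that $A$ and $C_*(A)$ are preserved. Among the structure maps, only $\mu^2(1,1)$ has an output with a component along $1$. If an open output or a univalent white vertex receives $1$, its component is therefore a tree all of whose inputs are $1$, with no hairs. This cannot happen for inputs in $A$ and $C_*(A)$.

Finally, separations and compositions of acyclic quivers are acyclic, and on such quivers our formulas are those of \cite{KTV}.
\end{proof}

Together with Lemma \ref{lem:transfer}, this proves Theorem \ref{thm:main}(1).

\subsection{Comparison with black-and-white graphs}
A cyclic algebra of dimension $d$ is pre-CY, with the copairing as $m^{0,0}_{(2)}$ and no other higher maps \cite[\S3.3.1]{KTV}. Making this substitution in a quiver defines
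\[ \eps:W^d\to\OC^d. \]
If every black vertex of valence at least three has exactly one outgoing edge, then $\eps$ sends the quiver to its underlying graph, up to sign. Otherwise it gives zero. The substitution respects \eqref{eq:sep}, the unit rules and the attachment of hairs. So $\eps$ is a morphism of dg \textsc{prop}s.

Let $\tW_\Sigma$ be the complex of marked quivers for $d=0$. It is free over $\kk[\Mod(\Sigma)]$, and $\eps$ gives it an augmentation. The black vertices of a quiver and the edges leaving them form a cellular complex computing $H_*(\Sigma,\del_{\mathrm{out}}\Sigma)$. The part of the orientation that depends on $d$ is the $d$th power of its determinant. Separations and unit rules add or remove a vertex together with an edge leaving it, which does not change this determinant. Hence
\begin{equation}\label{eq:twist}
W^d_\Sigma=\tW_\Sigma\otimes_{\Mod(\Sigma)}\cL^d.
\end{equation}

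Composition lifts to marked quivers. Indeed, the leaf of a closed input cuts the adjacent annular region into a disc, and the new edges are drawn in that disc. Under \eqref{eq:twist}, concatenation of orientations gives the usual gluing isomorphism for $\cL^d$.

\section{Flows and the sphere bundle}
Unless we say otherwise, $\Sigma$ is connected in this section.

\subsection{The complex of flows}
Fix a black-and-white graph $\Gamma$. Let $E$ be the set of its edges and leaves other than inputs and units. A quiver over $\Gamma$ gives each element of $E$ one of three states. It has one of two directions, or it is \emph{neutral}, meaning that it is subdivided by a bivalent source.

\begin{definition}
A \emph{flow} on $\Gamma$ assigns to each black vertex $v$ a probability distribution $x_v$ on the half-edges of $E$ at $v$, such that no edge has positive weight on both halves. Flows form a subcomplex $P_\Gamma$ of a product of simplices.
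\end{definition}

Given a flow, direct each edge away from its half of positive weight, and make it neutral if there is no such half. This identifies the cells of $P_\Gamma$ with the quivers over $\Gamma$. The acyclic quivers form a subcomplex $P^{\mathrm{ac}}_\Gamma$.

Write $\del=\del_0+\del_1$, where $\del_0$ splits off a bivalent source. Then $\del_0$ preserves $\Gamma$ and turns a directed edge into a neutral one, while $\del_1$ lowers $\deg\Gamma$ by one. Let $F_\Gamma$ be the span of the quivers over $\Gamma$, with differential $\del_0$.

\begin{lemma}\label{lem:cells}
Up to shift, $F_\Gamma$ is the cellular chain complex of $P_\Gamma$, and $\eps$ restricts to an augmentation of it. In $\tW_\Sigma$, the degree of a quiver is $\deg\Gamma$ plus the dimension of its cell.
\end{lemma}
\begin{proof}
Let $e:u\to v$ be an edge and $\bar e$ its reverse. In the neutral state there is a source $x$ with edges $f:x\to u$ and $f':x\to v$. By \eqref{eq:sep},
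\begin{align*}
(u,e,v)&\mapsto(x,f,u,f',v),\\
(u,\bar e,v)&\mapsto-(u,f,x,f',v)=-(-1)^d(x,f,u,f',v).
\end{align*}
The relative sign is the same for a loop. So the three states form the cellular Borel-Moore complex of $\RR$ cut at $0$, with fundamental class $e+(-1)^d\bar e$.

It follows that $F_\Gamma$ is the cellular Borel-Moore complex of the locally closed set of points of $\RR^E$ whose signs describe a quiver. Rescaling the outgoing coordinates at each black vertex identifies this set, cell by cell, with the product of $P_\Gamma$ and an open orthant. The map $\eps$ is a chain map which is $\pm1$ on the vertices of $P_\Gamma$ and zero on the other cells. The formula for the degree follows by counting half-edges.
\end{proof}

\subsection{Surfaces with an output}
\begin{proposition}\label{prop:output}
If $\Sigma$ has an output, then $P_\Gamma$ and $P^{\mathrm{ac}}_\Gamma$ are contractible. Consequently both maps $Q^d_\Sigma\subset W^d_\Sigma\xrightarrow{\eps}\OC^d_\Sigma$ are quasi-isomorphisms.
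\end{proposition}
\begin{proof}
Order the black vertices $v_1,\dots,v_r$ so that each $v_j$ is joined by an edge $e_j$ to an output or to an earlier vertex. Let $P_j\subset P_\Gamma$ consist of the flows with $x_{v_i}$ concentrated on $e_i$ for all $i\le j$. Then $P_0=P_\Gamma$, and $P_r$ is a single acyclic flow.

On $P_{j-1}$ the far half of $e_j$ has weight zero. Moving $x_{v_j}$ linearly to $e_j$ is therefore a deformation retraction of $P_{j-1}$ onto $P_j$. It creates no oriented cycle, since every directed path through $e_j$ is forced to end at an output. So both spaces are contractible. For the last assertion, filter by $\deg\Gamma$, which is bounded, and apply Lemma \ref{lem:cells}.
\end{proof}

\subsection{Surfaces without outputs}
Suppose now that $\Sigma$ has no output. Put $V=H_1(\Sigma;\RR)$ and $\beta=\dim V$. A quiver has no sinks, so following outgoing edges leads to an oriented cycle. Thus $W^d_\Sigma=0$ for a disc, and we assume $\beta\ge1$.

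\begin{definition}
For a marked quiver $G$, let $K(G)\subset V\setminus0$ be the set of classes of nonzero real $1$-cycles on $G$ whose coefficient on every directed edge is nonnegative.
\end{definition}

The set $K(G)$ is nonempty and convex, and is generated by the oriented cycles of $G$. If $G'$ occurs in $\del G$, collapsing the new edge shows that $K(G')\subset K(G)$. So $K$ is an acyclic carrier. A chain map to the singular chains $C_*(V\setminus0)$ is \emph{carried} by $K$ if it preserves augmentations and sends each $G$ into $C_*(K(G))$.

Define
\[ \iota:\OC^{d-1}_\Sigma\to W^d_\Sigma \]
by replacing each edge with $e+(-1)^d\bar e$ and discarding the terms that have a sink. The degrees of vertices and edges agree on the two sides, and so does the sign for reversing an edge. We have $\del_0\iota=0$ by the proof of Lemma \ref{lem:cells}. The two directions of a separation in \eqref{eq:sep} add up to $(u,e+(-1)^d\bar e,u')$, so $\iota$ is a chain map.

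\begin{lemma}\label{lem:sphere}
For every marked graph $\Gamma$, the sequence
\[ \kk\,\Gamma\xrightarrow{\ \iota\ }F_\Gamma\xrightarrow{\ \eps\ }\kk\,\Gamma \]
has zero composite and acyclic total complex. Every chain map from the cellular complex of $P_\Gamma$ to $C_*(V\setminus0)$ that is carried by $K$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. If there is one vertex, then $V=\RR^E$, and $P_\Gamma$ is the boundary of the cross-polytope in $V$. Its fundamental class is $\iota(\Gamma)$. For $\beta\ge2$ this class has positive degree, so $\eps\iota=0$. For $\beta=1$, the map $\eps$ kills $e+(-1)^d\bar e$ because reversal has sign $(-1)^{d+1}$ in $\OC^d$. This proves the first assertion. The closed cell of $G$ lies in $K(G)$, so every carried map is homotopic to the one induced by the inclusion $P_\Gamma\subset V\setminus0$. This proves the second.

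Otherwise choose an edge $e$ between distinct vertices $u$ and $v$. Inserting $e+(-1)^d\bar e$ defines a chain map, up to sign,
\[ s_e:F_{\Gamma/e}\to F_\Gamma. \]
It is compatible with $\iota$ and $\eps$, and it does not enlarge the sets $K$. It suffices to show that it is a quasi-isomorphism.

Filter by the number of neutral edges other than $e$. The associated graded splits according to the states of those edges. We may assume that all vertices other than $u$ and $v$ have an outgoing edge. Disregarding $e$, there are three cases.
\begin{itemize}
\item Neither $u$ nor $v$ has an outgoing edge. Then both sides are zero.
\item Exactly one of them has. Then $e$ has a single allowed state, and $s_e$ is an isomorphism of lines.
\item Both have. Then all three states of $e$ are allowed, and their homology is generated by $e+(-1)^d\bar e$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:sphere}
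There is an equivariant chain map $\kappa:\tW_\Sigma\to C_*(V\setminus0)$ carried by $K$, unique up to equivariant homotopy, and it is a quasi-isomorphism. It induces $H_*(W^d_\Sigma)\cong H_*(\cS_\Sigma;\cL^d)$, and identifies $\eps$ with the projection to $\cM_\Sigma$.
\end{proposition}
\begin{proof}
The group $\Mod(\Sigma)$ acts freely on marked quivers, and $K$ is equivariant. The acyclic carrier theorem gives existence and uniqueness.

Filtering by $\deg\Gamma$ and using Lemma \ref{lem:sphere}, we find that
\begin{equation}\label{eq:triangle}
\tOC_\Sigma\otimes\cL^{-1}\xrightarrow{\ \iota\ }\tW_\Sigma\xrightarrow{\ \eps\ }\tOC_\Sigma
\end{equation}
has acyclic total complex. Choose a marked graph $\Gamma$ of degree zero. The sequence of Lemma \ref{lem:sphere} for $\Gamma$ includes into \eqref{eq:triangle}. By Theorem \ref{thm:OC}, the inclusion is a quasi-isomorphism on the outer terms. Hence $F_\Gamma\to\tW_\Sigma$ is a quasi-isomorphism. The restriction of $\kappa$ to $F_\Gamma$ is one by Lemma \ref{lem:sphere}, so $\kappa$ is one too.

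Thus $\tW_\Sigma$ is a free resolution of $C_*(V\setminus0)$. By \eqref{eq:twist}, the complex $W^d_\Sigma$ computes the homology of the homotopy quotient of $V\setminus0$ with coefficients in $\cL^d$. That quotient is $\cS_\Sigma$. The last assertion holds because $\kappa$ preserves augmentations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Tensoring \eqref{eq:triangle} with $\cL^d$ over $\Mod(\Sigma)$ gives a long exact sequence. By Proposition \ref{prop:sphere} it is the Gysin sequence of $\cS_\Sigma\to\cM_\Sigma$. Since mapping classes preserve the lattice $H_1(\Sigma;\ZZ)$, Theorem \ref{thm:Sullivan} breaks it into short exact sequences.

The copairing of the double $D$ is the sum of two copies of the identity of $A^+$, one for each direction of an edge. Expand the value of a graph $\Gamma$ on $D$ accordingly, with inputs and hairs in $A^+$. A vertex with $k\ge1$ outgoing edges contributes $m_{(k)}$, and a sink contributes zero. The result is the value of $\iota(\Gamma)$ on $A$.
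\end{proof}

\subsection{Gluing}
\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
After Propositions \ref{prop:output} and \ref{prop:sphere}, only compatibility with gluing remains. Let $\Sigma=\Sigma_2\circ\Sigma_1$ be connected, with both factors nonempty and possibly disconnected. If $\Sigma$ has an output, the claim follows from Theorem \ref{thm:OC}, because $\eps$ is a morphism of \textsc{prop}s and a quasi-isomorphism on $W^d_\Sigma$.

Suppose that $\Sigma$ has no output. Then no component of $\Sigma_2$ has an output, and every component of $\Sigma_1$ has one. Since each component of $\Sigma_1$ also has an input, $H_2(\Sigma,\Sigma_2)=H_2(\Sigma_1,\del_{\mathrm{out}}\Sigma_1)=0$. So $H_1(\Sigma_2)\to H_1(\Sigma)$ is injective, and adding nonzero classes on the components of $\Sigma_2$ does give a nonzero class.

We compare two chain maps $\tW_{\Sigma_2}\otimes\tW_{\Sigma_1}\to C_*(V\setminus0)$. The first composes quivers and applies $\kappa$. The second applies the augmentation on $\Sigma_1$ and $\kappa$ on each component of $\Sigma_2$, then takes the cross product and adds the classes.

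Let $K(G_2,G_1)\subset V$ consist of the nontrivial nonnegative combinations of oriented cycles of $G_1$ and $G_2$. In a term $G$ of $G_2\circ G_1$, all connecting edges point from $G_1$ to $G_2$. So the oriented cycles of $G$ are exactly those of the factors. Taking $G$ before the unit rules are applied, we see that $K(G_2,G_1)$ avoids zero. It equals $K(G)$ for every surviving term. It is convex and nonempty, and it does not grow under $\del$.

Both chain maps are thus carried by the same equivariant acyclic carrier. They are therefore homotopic, equivariantly for $\Mod(\Sigma_2)\times\Mod(\Sigma_1)$. Tensoring with $\cL^d$ finishes the proof.
\end{proof}

\section{Operations on Hochschild homology}
In this section all boundary components are closed inputs or outputs.

\subsection{Canonical lifts}
\begin{lemma}\label{lem:sections}
Let a group $\Pi$ act on a lattice $\Lambda$ of rank at least two. Any two nonzero invariant vectors $v,v'\in\Lambda$ define sections of
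\[ E\Pi\times_\Pi(\Lambda_\RR\setminus0)\to B\Pi \]
that induce the same map on homology, with coefficients in any $\kk[\Pi]$-module.
\end{lemma}
\begin{proof}
Unless $v'$ is a negative multiple of $v$, the linear homotopy works. So assume $v'=-v$. Choose a metric on the vector bundle, and let $S'$ be the unit sphere bundle of $v^\perp$. After pullback to $S'$, the sections are homotopic through $v\cos\theta+w\sin\theta$, where $w\in S'$. The bundle $v^\perp$ is isomorphic to the flat bundle $\Lambda_\RR/\RR v$, which has positive rank and an invariant lattice. By Theorem \ref{thm:Sullivan}, every homology class of $B\Pi$ comes from $S'$.
\end{proof}

Let $\Sigma$ be connected, with $m\ge2$ inputs and no outputs. The class $v$ of a boundary circle is nonzero and invariant, so it gives sections $s_{\pm v}$ of $\cS_\Sigma\to\cM_\Sigma$. Put
\[ \sigma=\tfrac12\big((s_v)_*+(s_{-v})_*\big):H_*(\cM_\Sigma;\cL^d)\to H_*(W^d_\Sigma). \]
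This is a section of $\eps$. It does not depend on the circle chosen: for the annulus this is clear, and otherwise it follows from Lemma \ref{lem:sections}. So it commutes with permutations of the inputs. For surfaces with an output, put $\sigma=\eps^{-1}$.

For the annulus with two inputs, $\cS_\Sigma$ has two components. Let $\eta_+$ and $\eta_-$ be the two lifts of a point. Then $\eta=\frac12(\eta_++\eta_-)$.

\begin{proposition}\label{prop:subprop}
The images of $\sigma$, together with all of $H_*(W^d_\Sigma)$ for $(m,n)=(1,0)$, are the connected operations of a sub-\textsc{prop} of $H_*(W^d)$.
\end{proposition}
\begin{proof}
We need only consider a connected composite $\Sigma=\Sigma_2\circ\Sigma_1$ with no outputs and at least two inputs. Let $v$ be the class of a boundary circle of $\Sigma$. By Theorem \ref{thm:main}(2), composition is induced by the gluing map that adds the classes $v_j$ on the components of $\Sigma_2$.

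Suppose that some component of $\Sigma_2$ has a single boundary circle. Its intersection form is nondegenerate, so $\sum v_j$ is never in the radical of the intersection form of $\Sigma$. In particular it is never a multiple of $v$. The gluing map is then linearly homotopic to its projection followed by $s_v$, and likewise for $s_{-v}$. So every composite lies in the image of $\sigma$.

Suppose next that all components of $\Sigma_2$ have at least two boundary circles. The composite is then an average of classes pushed forward by sections $\sum\pm v_j$, where the $v_j$ are boundary classes of the components. These vectors are integral, nonzero and invariant under $\Mod(\Sigma_2)\times\Mod(\Sigma_1)$. If $\dim V\ge2$, Lemma \ref{lem:sections} allows us to replace each of them by $v$, or by $-v$. If $\dim V=1$, then $\Sigma$ and $\Sigma_2$ are annuli, and the two vectors are $\pm v$. In both cases the composite lies in the image of $\sigma$.
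\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
On the sub-\textsc{prop} of Proposition \ref{prop:subprop}, the morphism $\eps$ is bijective on connected operations with $m+n\ge2$. This proves (1).

For (2), note that $\eta$ is graded symmetric up to sign, by equivariance. Let $\bar H$ be the quotient by its radical. In the homology of moduli spaces, gluing on an annulus with two inputs turns an output into an input. The annulus with two outputs gives the inverse operation. By (1), turning an output into an input amounts to lowering an index with $\eta$.

Any argument of a correlator with at least two arguments arises in this way, so the correlators descend to $\bar H$. Lowering all the indices of any operation gives a correlator, and $\eta$ is nondegenerate on $\bar H$. So all the operations descend. For $m=0$, define the operations by raising every index of the correlator with $\eta^{-1}$.

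All operations on $\bar H$ now commute with changing the direction of a circle. A gluing relation is therefore equivalent to any other obtained from it by changing the directions of circles, glued or not. Make every unglued circle an input. Order the pieces so that the first has an unglued circle and each later one is glued to an earlier one. Direct each glued circle from the earlier piece to the later. Now every piece has an input, and the relation is an instance of (1).
\end{proof}

\subsection{The obstruction in genus one}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $\Sigma$ be the torus with one input. Let $t_a,t_b$ be the Dehn twists about two curves meeting once, and $z$ the boundary twist. The chain relation says that $(t_at_b)^6=z$ \cite[\S4.4]{FM12}.

An element of $\pi_1(\cS_\Sigma)$ is a mapping class together with a lift to $\RR$ of its action on the circle of directions in $V$. Let $\tilde t_a,\tilde t_b,\tilde z$ be the lifts that have fixed points. Let $\phi$ be the translation by a full turn, which is the class of the fiber. In suitable coordinates,
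\[ t_a(x,y)=(x+y,y),\qquad t_b(x,y)=(x,y-x), \]
and both lifts move every direction by less than half a turn. Applying $t_b$ and $t_a$ alternately gives
\[ (1,0)\mapsto(1,-1)\mapsto(0,-1)\mapsto(0,-1)\mapsto(-1,-1)\mapsto(-1,0)\mapsto(-1,0). \]
This is half a turn, so $(\tilde t_a\tilde t_b)^6=\tilde z\phi^{\pm1}$. Since $\tilde t_a$ and $\tilde t_b$ are conjugate,
\begin{equation}\label{eq:H1}
12\,[\tilde t_a]-[\tilde z]=\pm[\phi]\quad\text{in }H_1(\cS_\Sigma).
\end{equation}

The operator $B$ is the class of the Dehn twist of the cylinder. The determinant line is trivial on all the moduli spaces involved. By Theorem \ref{thm:main}(2), for either sign,
\[ \eta_\pm\circ(B\otimes1)\circ\Delta=[\tilde t_a],\qquad(-1)^d\,\eta_\pm\circ\Delta\circ B=[\tilde z]. \]
Indeed, along both loops the class $v$ is constantly $\pm a$. The factor $(-1)^d$ comes from moving $B$ past the line $\cL^d$ of the pair of pants. The class $[\phi]$ is, up to sign, the image under $\iota$ of a point. By Theorem \ref{thm:main}(3), it is nonzero, is killed by $\eps$, and acts by $\pm\tau$. This gives \eqref{eq:anomaly}.

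A system of sections of $\eps$ is determined on surfaces with outputs. It sends a point of the moduli space of annuli to $c\,\eta_++(1-c)\,\eta_-$ for some $c\in\kk$. If it respected gluing, then by \eqref{eq:H1} it would send $12[t_a]-[z]=0$ to $\pm[\phi]\ne0$.
\end{proof}

\section{Examples}
Theorems \ref{thm:main} and \ref{thm:homology} apply to the cohomology of a compact oriented manifold with boundary, and to a smooth projective variety with an anticanonical section \cite[\S5]{KTV}. In the second case $HH_*$ is finite-dimensional, so Theorem \ref{thm:homology}(2) applies as well.

\begin{example}
The class $\eta_+$ is represented by an oriented circle with one input on each side. On the classes of two objects $X,Y$ of a unital category, its value is the Euler form $\chi(X,Y)$, up to the choice of direction and an overall sign. Exchanging the inputs reverses the circle and acts on $\cL$ by $-1$, so $\eta_-$ gives $(-1)^d\chi(Y,X)$. The difference $\chi(X,Y)+(-1)^{d-1}\chi(Y,X)$ is the Euler form of the double, as Theorem \ref{thm:main}(3) predicts. So the action of $W^d$ does not factor through $\eps$, even over a field.
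\end{example}

\subsection{The universal family}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $\Sigma$ have $m$ inputs, and fix $N$. Let $R$ be the free graded-commutative algebra on the matrix coefficients of all black vertices acting on $\kk^N$, with their cyclic symmetries, and on the coordinates of $m$ vectors $a_1,\dots,a_m$. Define its differential by \eqref{eq:sep}, with the $a_i$ closed. Then $A[1]=R\otimes\kk^N$ has a tautological $R$-linear pre-CY structure, and the $a_i$ are Hochschild cycles of length zero. Evaluating on them gives a chain map $W^d_\Sigma\to R^{GL_N}$, up to shift.

By the fundamental theorems of invariant theory, the invariants that are multilinear in the $a_i$ are spanned by quivers with $m$ inputs and no outputs. Here we allow components without inputs. There are no relations among the oriented quivers with at most $N$ edges.

Give a black vertex $v$ the weight $|v|-2$. The differential preserves the total weight. There are finitely many such quivers of each weight, since each edge of the underlying graph carries at most one bivalent source. The complex $W^d_\Sigma$ has a single weight, so for large $N$ it is a direct summand of $R^{GL_N}$. Since $GL_N$ is reductive, it is also a direct summand of the complex $R$. Thus $H_*(W^d_\Sigma)$ injects into the cohomology of $R$.
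\end{proof}

\subsection{The disc and the affine line}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
Take $A=\kk$ with $m_{(k)}=0$ for $k\ge2$. A connected quiver with two outputs has a vertex with at least two outgoing edges, so $\Delta=0$. An operation $\theta$ for the disc would satisfy $(\theta\otimes1)\Delta=1$ on $HH_*(A)=\kk$, which is impossible.

Suppose next that the action on some $HH_*(A)$ extends to an annulus with two inputs, acting by a pairing $\eta'$. Gluing this annulus to $\Delta$ gives the product. So, writing $\Delta a=\sum a'\otimes a''$, we have
\[ f\cdot a=\sum\pm\,\eta'(f,a')\,a''. \]
The sum is finite, so multiplication by any fixed class $a$ has finite rank.

Now let $A=\kk[x]$, with its nondegenerate pre-CY structure of dimension one \cite[\S5.2]{KTV}. For degree reasons, $m_{(2)}$ has only components with one input. These are given by a derivation $\delta:A\to A\otimes A$. Nondegeneracy says that multiplication sends $\delta(x)$ to a nonzero constant $c$.

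The product is represented by a circle containing one bivalent source and three vertices $\mu^2$. Evaluate it on $f\in HH_0(A)=\kk[x]$ and on the cycle $a=1\otimes x$. The only hair must go to the source, since $m^{0,0}_{(2)}=0$. The result is $\pm cf$. Multiplication by $a$ thus has infinite rank, and no pairing $\eta'$ exists.
\end{proof}

\end{document}
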